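# Phase-Space Method to Reveal the Exact Time Delay From Noisy Scalar Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a chaotic solution of an analytic equation $\dot x(t)=F(x(t),x(t-\tau_0))$ determines both the time delay $\tau_0$ and the function $F$. Chaos here means only positive entropy. For equations of Mackey–Glass and Ikeda type with unknown damping and unknown feedback function, we then introduce the level-set variance (LSV). From $N$ noisy samples with step $\delta$, its minimum recovers $\tau_0$ with mean error $O(N^{-1/2}+\delta^m)$, for any chosen order $m$, once the record exceeds a fixed duration. The noise may have any level and an unknown distribution, and no mixing rate is assumed. The rate $N^{-1/2}$ is optimal for records of fixed duration. By contrast, the peak of the finely segmented mean-variance (SMV) is shown to miss $\tau_0$ even with unlimited clean data.

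## I. INTRODUCTION

Delayed feedback generates chaos in physiological control [1] and in optical resonators [2]. The standard models have the form

$$\dot x(t)=F(x(t),x(t-\tau_0)), \tag{1}$$

and most often

$$\dot x(t)=-a\,x(t)+f(x(t-\tau_0)),\qquad a>0. \tag{2}$$

To model such a system, or to assess a communication scheme built on it, one must recover $\tau_0$ from a noisy record without knowing the right-hand side.

Two families of methods are in use. The first looks for a lag of strongest dependence. It includes the ordinal quantifiers [3] and the SMV of Zhu and Gan [4], who report good tolerance to noise but an overestimated delay. The second looks for a lag at which the data obey a functional relation. It includes the projection method of Bünner et al. [5], optimal transformations [6], forecast errors [7], reconstruction of the feedback curve [8], and neural networks with trainable delays [9]. These methods presuppose that no wrong lag also gives a relation, and they are supported by simulations and experiments.

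The available proofs concern other settings. Algebraic identifiability tests start from a known model [10]. Boussard et al. [11] require nondegenerate dynamical noise and a known finite list of candidate lags. Shumaylov et al. [12] show that attractors of sufficiently large dimension determine analytic ordinary differential equations. Their least-squares error bound assumes exponential mixing and retains a term proportional to the noise level. For a deterministic delay equation with unknown nonlinearity, we know of no earlier proof that chaos determines the delay, nor of a convergence rate under observational noise.

This paper gives both. Theorem 1 proves, for analytic equations, the uniqueness on which Ref. [5] relies. Theorem 2 gives an estimator for Eq. (2) that attains the parametric rate although $f$ is unknown.

Section II establishes uniqueness and defines the LSV. Section III analyzes the effects of noise, data length and feedback, and the time complexity. Section IV concludes. All results are analytical.

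## II. THE UNIQUENESS OF THE DELAY AND THE LEVEL-SET VARIANCE

### A. Chaotic solutions

Let $I$ be a compact interval, let $F$ be real analytic near $I^2$, and let $\tau_0>0$. Write $F_1,F_2$ for the partial derivatives of $F$. Let $\mathcal X$ be the set of solutions $y:\mathbb R\to I$ of Eq. (1), with locally uniform convergence and the flow $S_ty=y(t+\cdot)$.

These solutions are analytic [13]. In fact they extend holomorphically to a common strip $|\mathrm{Im}\,t|<\rho$, with a common bound. To see this, apply Cauchy's existence theorem to $dZ/ds=F(Z,Z(\cdot-\tau_0))$ in the Banach space of bounded continuous functions, an equation solved by $s\mapsto S_sy$. Hence $\mathcal X$ is compact, and each derivative $y^{(k)}(t)$ is bounded and continuous on it.

Throughout, $\nu$ is an ergodic invariant probability measure on $\mathcal X$ with entropy $h>0$, and $K$ is its support. The entropy is finite, because the flow is Lipschitz on a set of finite box dimension [14]. For chaos in the Mackey–Glass equation see Ref. [15]; here it is a hypothesis. Some hypothesis is needed, since a solution of period $P$ also solves Eq. (1) with delay $\tau_0+P$.

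Almost every $y$ is recurrent and has a dense orbit in $K$. We call such a solution *typical*. It is neither constant nor periodic, since $h>0$.

We use three published results.

- **(R1) Local entropy [16].** For almost every $y$ there is $\varepsilon>0$ such that $\nu\{\tilde y:|\tilde y-y|<\varepsilon\text{ on }[0,t]\}\le e^{-ht/2}$ for all large $t$. The same holds on $[-t,0]$. This follows from the Brin–Katok formula for an ergodic time step of the flow and for its inverse.
- **(R2) Monotone feedback [17].** If $F$ is $C^1$ on $\mathbb R^2$ and $F_2$ never vanishes, every bounded recurrent solution of Eq. (1) is constant or periodic.
- **(R3) Frostman and Kellogg [18].** A compact subset of a disc with positive Hausdorff dimension contains a point that is regular for the Dirichlet problem in its complement.

### B. The absence of planar motion

The main tool says that no piece of $K$ fits on an analytic surface.

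**Lemma 1.** *Let $U\subset K$ be nonempty and open. An analytic function on an open box is identically zero if it vanishes*

*(i) at $(y(0),\dot y(0),\ddot y(0))$ for all $y\in U$, or*

*(ii) at $(y(0),y(-\tau_0))$ for all $y\in U$.*

Flows on compact surfaces have zero entropy [19], but here the surface is given only locally. We extend it by the method of separate analyticity [20], and then use a one-dimensional form of Ruelle's entropy argument [21].

*Proof.* **Step 1: reduction to an ordinary equation.** Suppose $H\not\equiv0$ vanishes as in (i). If some $\partial_3^kH$ is nonzero at a point coming from $U$, take the least such $k$. The implicit function theorem for $\partial_3^{k-1}H$ gives, on a smaller $U$,

$$\ddot y(0)=\Psi(y(0),\dot y(0)) \tag{3}$$

with $\Psi$ analytic.

Otherwise $H(y(0),\dot y(0),\cdot)\equiv0$ on $U$, and fixing the third argument gives a nontrivial relation in two variables. Repeat the argument. Either $\dot y(0)$ is an analytic function of $y(0)$ on an open set, which differentiates to Eq. (3), or $y(0)$ lies in a discrete set, which makes typical solutions constant.

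The same reduction turns a relation of type (ii) into $y(-\tau_0)=g(y(0))$, and Eq. (1) then gives a relation of type (i). It therefore suffices to refute Eq. (3).

**Step 2: a section.** Choose $y_*\in U$ with $\dot y_*(0)\ne0$, and put $c=y_*(0)$. Choose $t_0>0$ and a small open neighborhood $W$ of $y_*$ such that $S_ty\in U$ and $|\dot y(t)|$ is bounded below for $y\in\overline W$, $|t|\le t_0$.

Let $Y(t,\xi)$ solve $\ddot Y=\Psi(Y,\dot Y)$ with $Y(0)=c$ and $\dot Y(0)=\xi$. It is holomorphic and bounded for small $t$ and for $\xi$ in a disc $\Delta$ about $\dot y_*(0)$. If $y\in\overline W$ and $y(0)=c$, then $y=Y(\cdot,\dot y(0))$ near $0$. So $\xi=\dot y(0)$ determines $y=y_\xi$, continuously by compactness.

Let $E$ be the set of parameters with $y_\xi\in W$. We may take it relatively compact in $\Delta$. In the flow box over this section, $\nu=\mu\times dt$. The measure $\mu$ has full support in $E$. It has no atoms, since an atom would make $\nu$ periodic, so $E$ has no isolated points.

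Small time shifts change solutions uniformly little. Thus (R1) gives, for $\mu$-almost every $\xi$, an $\varepsilon>0$ with

$$\mu\{\xi':|y_{\xi'}-y_\xi|<\varepsilon\text{ on }[0,t]\}\le e^{-ht/3} \tag{4}$$

for all large $t$, and likewise on $[-t,0]$.

**Step 3: extension over a delay interval.** The map $\zeta=\tanh(\pi t/4\rho)$ sends the strip onto the unit disc. Expand $Y=\sum_kc_k(\xi)\zeta^k$. Cauchy's estimates give constants $M$ and $A>1$ with

$$|c_k|\le MA^k\ \text{ on }\Delta,\qquad |c_k|\le M\ \text{ on }E. \tag{5}$$

On $E$ it follows that $|c_k(\xi)-c_k(\xi')|\le CA^{k\beta}|\xi-\xi'|^\beta$ for $0<\beta\le1$. Take $\beta$ small, sum the series on $[-\tau_0,0]$, and apply Gronwall's inequality:

$$|y_\xi(t)-y_{\xi'}(t)|\le Ce^{Ct}|\xi-\xi'|^\beta,\qquad t\ge0 .$$

By Eq. (4), there is $\alpha>0$ such that $\mu([\xi-s,\xi+s])\le s^\alpha$ for almost every $\xi$ and all small $s$. A compact set $E_1\subset E$ of positive measure therefore has positive Hausdorff dimension.

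Let $\Omega$ solve the Dirichlet problem in $\Delta\setminus E_1$ with data $0$ on $E_1$ and $1$ on $\partial\Delta$. By (R3), $\Omega$ tends to $0$ at some $\xi_*\in E_1$. Since $\log|c_k|$ is subharmonic, Eq. (5) gives $|c_k|\le MA^{k\Omega}$. Hence $Y$ is holomorphic near $[-2\tau_0,\tau_0]\times\overline B$ for a small open real interval $B\ni\xi_*$.

The set $E$ accumulates at $\xi_*$, so the identity theorem shows that $Y(\cdot,\xi)$ solves Eq. (1) for every $\xi\in B$. Continue it forward by the method of steps, which preserves joint analyticity.

**Step 4: return maps.** Let $B'\ni\xi_*$ be an open interval with closure in $B$, and normalize $\mu$ on $E'=E\cap B'$. The first return map $R$ of $E'$ is invertible, preserves $\mu$, and is ergodic. Its return time $r\ge t_0$ is integrable.

Apply Gronwall's inequality to Eq. (1) and its variational equations, and the implicit function theorem at the transversal crossing at time $r=r(\xi)$. This gives a constant $C$, independent of $\xi$, such that for $|\xi'-\xi|\le e^{-Cr}$:

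- $Y(t,\xi')$ exists for $0\le t\le r+1$ and is within $e^{Cr}|\xi'-\xi|$ of $y_\xi(t)$;
- it crosses $c$ at a time $\tilde r(\xi')$, where $\tilde r(\xi)=r$, with a slope $\varphi_\xi(\xi')\in B$;
- $\tilde r$ and $\varphi_\xi$ are analytic, and their first two derivatives are at most $e^{Cr}$ in modulus.

Moreover,

$$Y(\tilde r(\xi')+t,\xi')=Y(t,\varphi_\xi(\xi')),\qquad-\tau_0\le t\le0 . \tag{6}$$

Indeed, Eq. (6) holds for $\xi'\in E$ close to $\xi$, because those solutions return to the section. The identity theorem extends it to the whole interval.

**Step 5: the contradiction.** Put $D(\xi)=|\varphi_\xi'(\xi)|$ and $\lambda=\int\log D\,d\mu\in[-\infty,\infty)$. Let $\gamma=ht_0/12$ and $\xi_k=R^k\xi$. Almost surely $\max_{|k|\le n}r(\xi_k)=o(n)$.

Suppose $\lambda\le0$. Choose $s>0$ with $\int\log(D+s)\,d\mu<\gamma$. By the ergodic theorem, for large $n$,

$$\prod_{j<k}(D(\xi_j)+s)\le e^{\gamma n}\quad\text{for all }k\le n .$$

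Start from $\xi_0'\in E$ with $|\xi_0'-\xi|\le e^{-2\gamma n}$, and set $\xi'_{k+1}=\varphi_{\xi_k}(\xi'_k)$. While $|\xi_k'-\xi_k|\le e^{-\gamma n}$, the next distance is at most $D(\xi_k)+s$ times the present one, since the second derivatives are at most $e^{o(n)}$. By induction this bound persists for $k\le n$.

The accumulated difference of return times is at most $ne^{o(n)-\gamma n}$. By Eq. (6), $y_{\xi_0'}$ therefore stays within $\varepsilon$ of $y_\xi$ on $[0,nt_0]$. Equation (4) yields

$$\mu([\xi-e^{-2\gamma n},\xi+e^{-2\gamma n}])\le Ce^{-4\gamma n}\quad\text{for all large }n. \tag{7}$$

Suppose instead $\lambda>0$. Then $\log D$ is integrable, so $D(\xi_{-k})=e^{o(n)}$ uniformly for $k\le n$. The inverses of the maps $\varphi_{\xi_{-k}}$ exist on intervals of radius $e^{-o(n)}$. They have second derivatives at most $e^{o(n)}$ and mean logarithmic slope $-\lambda<0$. By Eq. (6) and analyticity in time, they describe the past of $y_{\xi'_0}$. The same argument on $[-nt_0,0]$ gives Eq. (7) again.

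Finally, consider the points at which Eq. (7) holds for all $n\ge n_0$. They are covered by $O(e^{2\gamma n})$ such intervals for every $n\ge n_0$, so they have measure zero. Taking the union over $n_0$ contradicts $\mu(E')=1$. ∎

### C. The uniqueness of the delay

**Theorem 1.** *Suppose a typical solution also satisfies $\dot y(t)=G(y(t),y(t-\sigma))$, with $\sigma>0$ and $G$ analytic near $I^2$. Then $\sigma=\tau_0$ and $G=F$ on $I^2$.*

*Proof.* By density, all of $K$ satisfies both equations, so Lemma 1 applies to each. If $\sigma=\tau_0$, part (ii) gives $G=F$. Assume that $d=\tau_0-\sigma\neq0$.

Let $y$ be typical, with range $J$. For $u\in J$, the function $F(u,\cdot)$ is not constant. If it were zero, then $|\dot y|\le C|y-u|$ would force $y\equiv u$. If it were a nonzero constant, then $y$ could cross the level $u$ in only one direction, hence only once, contrary to recurrence. The same holds for $G(u,\cdot)$.

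On $K$ use the coordinates

$$x=y(0),\quad u=y(-\tau_0),\quad v=y(-\sigma),\quad w=y(-\tau_0-\sigma).$$

Then $\dot x=F(x,u)=G(x,v)$, $\dot u=G(u,w)$ and $\dot v=F(v,w)$. By Lemma 1, the quantities $F_2(x,u)$, $G_2(x,v)$ and $G_2(u,w)$ are all nonzero on a dense open set.

Near a point of this set, $F(x,u)=G(x,v)$ defines an analytic function $v=V(x,u)$ with $V_u\ne0$. Differentiating in time gives

$$F(V(x,u),w)=V_x\,F(x,u)+V_u\,G(u,w). \tag{8}$$

The map $(x,u,w)\mapsto(x,\dot x,\ddot x)$ has Jacobian $F_2(x,u)^2G_2(u,w)\neq0$. By Lemma 1(i), Eq. (8) is therefore a local *identity* in three independent variables. It extends analytically to all $w\in I$.

**Case 1: $V_x\equiv0$.** Equation (8) becomes $F(V(u),w)=V'(u)G(u,w)$. For typical $y$ this gives

$$\dot y(t+d)\,G(y(t),w)=\dot y(t)\,F(y(t+d),w),\qquad w\in I, \tag{9}$$

first on a time interval and then for all $t$ by analyticity.

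At any time $t_1$, choose $w$ with $G(y(t_1),w)\ne0$. Solve $dV/du=F(V,w)/G(u,w)$ through the point $(y(t_1),y(t_1+d))$. By Eq. (9) and uniqueness for ordinary equations, $y(t+d)=V(y(t))$ near $t_1$. Equation (9) then gives $F(y(t+d),\cdot)=V'(y(t))G(y(t),\cdot)$, so $V'\ne0$.

These local functions continue one another analytically along a path in the interval $J$. They thus form one strictly monotone function $V:J\to J$. Since $V\circ V$ is increasing, the bounded sequence $y(2nd)$ is monotone, and its increments tend to zero. The law of an increment under $\nu$ does not depend on $n$, so the increments vanish almost surely. Typical solutions are then periodic, a contradiction.

**Case 2: $V_x\not\equiv0$.** Near a point where $V_x\ne0$, the variables $u,v$ are independent. Differentiating Eq. (8) in $w$ gives

$$F_2(v,w)=V_u\,G_2(u,w). \tag{10}$$

Fix first $u$ and then $v$, and continue analytically. On $I^2$ we obtain

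$$F(v,w)=f_0(v)+f_1(v)\psi(w),\qquad G(u,w)=g_0(u)+g_1(u)\psi(w),$$

with analytic functions, $\psi$ nonconstant, and $V_u=f_1(v)/g_1(u)$. Implicit differentiation also gives $V_u=f_1(x)\psi'(u)/[g_1(x)\psi'(v)]$. With $p=f_1\psi'$ and $q=g_1\psi'$, comparison of the two expressions yields

$$p(v)\,g_1(x)=f_1(x)\,q(u). \tag{11}$$

Differentiating Eq. (11) in $u$ at fixed $x$ gives $p'(v)/\psi'(v)=q'(u)/\psi'(u)$. Both sides equal a constant $k$. Hence $p=k\psi+l_1$ and $q=k\psi+l_2$ on $I$.

If $p$ and $q$ had a common zero, then $p=q$, and Eq. (11) would read $p(v)=p(u)$. This would force $p\equiv0$, which is false. So $p$ and $q$ have no common zero, and in particular $\psi'$ has no zero on $I$. By the observation at the start of the proof, $f_1$ and $g_1$ have no zero on $J$.

Multiply Eq. (11) by $\psi'(x)$. Along a typical solution the result holds for all times, by analyticity. After taking logarithms it says that

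$$\int_{t-\sigma}^t\log|p(y(s))|\,ds-\int_{t-\tau_0}^t\log|q(y(s))|\,ds\quad\text{is constant in }t. \tag{12}$$

Suppose that $p(e)=0$ at an endpoint $e\notin J$. Then $F(e,\cdot)$ is constant. The constant is zero, for otherwise $y$ would reach $e$. Thus $|\dot y|\le C|y-e|$, and $y$ is arbitrarily close to $e$ throughout suitable windows of length $\max(\sigma,\tau_0)$. On these windows the first integral in Eq. (12) tends to $-\infty$ and the second stays bounded, which is impossible.

So $F_2=f_1(x)\psi'(u)$ has no zero on $\overline J\times\overline J$. Extend $f_0,f_1,\psi$ from $\overline J$ to $\mathbb R$, keeping the signs of $f_1$ and $\psi'$. Then (R2) makes $y$ constant or periodic, a contradiction. ∎

For Eq. (2) we need a version in which the competing feedback function is only measurable.

**Lemma 2.** *Let $F(x,u)=-ax+f(u)$.*

*(i) If $\tau\ge0$ and $\dot y(\tau)+by(\tau)$ is $\nu$-almost surely a function of $y(0)$, then $(\tau,b)=(\tau_0,a)$.*

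*(ii) No nontrivial linear combination of $\ddot y(\tau_0)+a\dot y(\tau_0)$ and $y(\tau_0)$ is almost surely a function of $y(0)$.*

*Proof.* Suppose one of these expressions equals $g(y(0))$ almost surely. Along some typical solution the equality holds at almost every time. Near a time with $\dot y\ne0$, inverting $y$ shows that $g$ agrees almost everywhere with an analytic function. So we may take $g$ analytic on the open set $O=\{y(t):\dot y(t)\ne0\}$. By continuity and density, the equality then holds for all elements of $K$ whose value at $0$ lies in $O$. These form a dense open set.

(i) Lemma 1(i) excludes $\tau=0$. It also excludes $g$ being constant on an interval of $O$. The local derivation of Eqs. (8) and (10) therefore applies with $G(x,v)=-bx+g(v)$ and $\sigma=\tau$. It gives

$$V_u=\frac{f'(u)}{g'(v)}=\frac{f'(w)}{g'(w)},\qquad V_x=\frac{b-a}{g'(v)} .$$

Since $w$ is independent of $(x,u)$, the derivative $V_u$ is constant.

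If $b\ne a$, then $u$ and $v$ are independent, so $f'$ is a nonzero constant. This contradicts (R2). Hence $b=a$ and $V$ is an affine function of $u$. By analyticity, $y(t-\tau)=V(y(t-\tau_0))$ for all $t$. The last paragraph of Case 1 now forces $\tau=\tau_0$.

(ii) After a time shift the relation reads $\alpha(\ddot x+a\dot x)+\beta x=g(u)$. Where $f'(u)\ne0$, the variable $u$ is locally an analytic function of $\dot x+ax$. Lemma 1(i) gives $\alpha=0$, and Lemma 1(ii) then gives $\beta=0$. ∎

### D. The offset of the segmented mean-variance

From here on we consider Eq. (2), unless stated otherwise. The SMV sorts the pairs $(x(t),x(t+\tau))$ by their first entry and cuts them into $L$ equal groups [4]. For unlimited clean and finely sampled data, $(L-1)\mathrm{SMV}/N$ tends to $\operatorname{Var}y(0)/D_L(\tau)-1$. Here $D_L(\tau)$ is the mean variance of $y(\tau)$ within the groups.

**Proposition 1.** *For every small $\varepsilon>0$, we have $D_L(\tau_0+\varepsilon)<D_L(\tau_0)$ for all large $L$. The maximum of the limiting SMV thus lies outside a neighborhood of $\tau_0$.*

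*Proof.* As $L\to\infty$, $D_L(\tau)$ tends to $D_\infty(\tau)=\min_g\mathbb E_\nu[y(\tau)-g(y(0))]^2$. Let $r$ be the optimal residual at $\tau_0$. It is orthogonal to all functions of $y(0)$, so Eq. (2) gives $\mathbb E_\nu[r\,\dot y(\tau_0)]=-aD_\infty(\tau_0)$. Using the same $g$ at $\tau_0+\varepsilon$,

$$D_\infty(\tau_0+\varepsilon)\le(1-2a\varepsilon)D_\infty(\tau_0)+C\varepsilon^2 .$$

By Lemma 2(ii), $D_\infty(\tau_0)>0$. The claims follow, since $D_L$ is continuous. ∎

### E. The level-set variance

The quantity that is constant on each level set of $x(t)$ is

$$z_\theta(t)=\dot x(t+\tau)+b\,x(t+\tau),\qquad\theta=(\tau,b),$$

at $\theta_0=(\tau_0,a)$. This observation underlies Refs. [5,6,8]. The difficulty is to measure the variance of $z_\theta$ on level sets when both $z_\theta$ and the levels are noisy. We remove the unknown function by conditioning, as in semiparametric regression [22]. We remove the noise bias by a Taylor expansion with independent subsamples, a device from the estimation of smooth functionals [23].

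The data are

$$\tilde x_n=x(n\delta)+e_n,\qquad n=1,\dots,N,\qquad T=N\delta .$$

Here $x\in\mathcal X$ is any solution whose time averages of continuous functions converge to the $\nu$-averages, as is true of almost every solution. The $e_n$ are independent, have mean zero, and satisfy $\sup_n\mathbb E|e_n|^k<\infty$ for every $k$.

Choose an integer $m\ge1$ and put

$$p=3m,\quad q=p+3,\quad d=p+4,\quad\ell=\delta^{1/13},\quad\eta=N^{-1/2}+\delta^m,\quad L=\lceil\eta^{-1/(2d+1)}\rceil .$$

Let $\kappa$ be a smooth kernel supported in $[-1,1]$, with integral $1$ and vanishing moments of orders $1,\dots,13m$. Let $\chi\ge0$ be smooth, supported in $[0.1,0.9]$, with integral $1$. Write $\langle g\rangle=T^{-1}\int\chi(t/T)g(t)\,dt$ and

$$\Phi_j(u,v)=\exp(-1/v^2+\mathrm ij\arctan u),\qquad\Phi_j(u,0)=0 .$$

The estimator is computed in five steps.

(1) Split the record into $q$ interleaved series and smooth each:

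$$X_s(t)=\frac{q\delta}{\ell}\sum_{n\equiv s\ (\mathrm{mod}\ q)}\kappa\Big(\frac{t-n\delta}{\ell}\Big)\tilde x_n,\qquad W_s=(X_s,\dot X_s),\qquad 0\le s<q .$$

(2) Form the corrected weights

$$\hat\Phi_j(t)=\sum_{k=0}^p\frac1{k!}D^k\Phi_j(W_0)[W_1-W_0,\dots,W_k-W_0].$$

(3) With $Z_s(t)=\dot X_s(t+\tau)+bX_s(t+\tau)$, compute

$$\hat M_{j,0}=\langle\hat\Phi_j\rangle,\qquad\hat M_{j,1}=\langle\hat\Phi_jZ_{p+1}\rangle,\qquad\hat M_{j,2}=\langle\hat\Phi_jZ_{p+1}Z_{p+2}\rangle .$$

(4) Set

$$\mathrm{LSV}(\theta)=\sum_{|j|\le L}\Big[\mathrm{Re}\big(\hat M_{j,2}\overline{\hat M_{j,0}}\big)-|\hat M_{j,1}|^2\Big]. \tag{13}$$

(5) Let $\hat\theta=(\hat\tau,\hat a)$ minimize the LSV over a rectangle $\Theta=[0,\tau_{\max}]\times[0,a_{\max}]$ containing $\theta_0$.

Neither $f$ nor the noise distribution enters the procedure.

## III. ANALYTICAL RESULTS AND DISCUSSIONS

**Theorem 2.** *There are constants $T_0$ and $C$ such that, whenever $\delta\le1$ and $N\delta\ge T_0$,*

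$$\mathbb E|\hat\tau-\tau_0|+\mathbb E|\hat a-a|\le C\,(N^{-1/2}+\delta^m). \tag{14}$$

*The duration $T_0$ depends only on $x$, $\Theta$ and $\chi$. The constant $C$ depends also on $m$, $\kappa$ and the noise moments, but not on $N$ or $\delta$.*

The proof occupies the next three subsections. We take $T_0\ge10(\tau_{\max}+2)$, so that every sample needed lies in the record.

### A. The effectiveness of the LSV

Define the noise-free quantities $M_{j,r}(\theta)=\langle\Phi_j(x,\dot x)z_\theta^r\rangle$ for $r=0,1,2$. Let $Q_T(\theta)$ be the sum in Eq. (13) formed from them over all $j\in\mathbb Z$. For $T=\infty$, replace time averages by $\nu$-averages.

Put $\vartheta=\arctan x$ and $\omega=e^{-1/\dot x^2}$. For $j\neq0$, integrate by parts repeatedly, using

$$e^{\mathrm ij\vartheta}=\frac{1+x^2}{\mathrm ij\dot x}\frac{d}{dt}e^{\mathrm ij\vartheta}.$$

The weight $\omega$ absorbs every power of $1/\dot x$, and $\chi$ removes the boundary terms. Each derivative of $x$ is bounded. So for every $k$,

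$$\|M_{j,r}\|_{C^3(\Theta)}\le C_k(1+|j|)^{-k}\quad\text{uniformly in }T\ge1 . \tag{15}$$

Each $M_{j,r}$ and its derivatives converge as $T\to\infty$. By Eq. (15), $Q_T\to Q_\infty$ in $C^2(\Theta)$.

The $M_{j,r}$ are the Fourier coefficients of the distribution of $\vartheta$ weighted by $\omega z_\theta^r$. By Eq. (15), this distribution has a bounded density $P_r$. Parseval's identity gives

$$Q_T(\theta)=2\pi\!\int(P_0P_2-P_1^2)\,d\vartheta=\min_g\,2\pi\big\langle\omega\,P_0(\vartheta)\,[z_\theta-g(x)]^2\big\rangle . \tag{16}$$

Thus $Q_T$ is a squared Hilbert seminorm of $z_\theta$ that vanishes on functions of $x(t)$. Since $z_{\theta_0}=f(x)$, we have $Q_T(\theta_0)=0$ and $\nabla Q_T(\theta_0)=0$ *exactly, for every $T$*. This is why no mixing rate is needed.

For $T=\infty$, the weight $\omega P_0(\vartheta)$ is positive almost surely. Lemma 2(i) then shows that $\theta_0$ is the only zero of $Q_\infty$ in $\Theta$. The Hessian at $\theta_0$ is twice the Gram matrix of $\partial_\tau z_\theta$ and $\partial_bz_\theta$ in the seminorm (16). It is positive definite by Lemma 2(ii). Compactness and $C^2$ convergence now give $c>0$ and $T_0$ such that

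$$Q_T(\theta)\ge c\,|\theta-\theta_0|^2\qquad(\theta\in\Theta,\ T\ge T_0). \tag{17}$$

### B. The effect of observational noise

Let $\Delta_j=\max_r\|\hat M_{j,r}-M_{j,r}\|_{C^1(\Theta)}$. We prove that

$$(\mathbb E\Delta_j^2)^{1/2}\le C(1+|j|)^d\,\eta . \tag{18}$$

The differences are polynomials in $b$ of degree at most two. By the one-dimensional Sobolev inequality in $\tau$, it suffices to bound the bias and variance of $\hat M=\partial_\tau^l\hat M_{j,r}(\theta)$, for $l\le2$, uniformly in $\theta$. We use the global bound $\|D^k\Phi_j\|\le C_k(1+|j|)^k$.

*Smoothing.* The mean $\mathbb EX_s^{(k)}$ is a Riemann sum, with step $q\delta$, of a smooth compactly supported function. By Poisson summation, it differs from the integral by $O((\delta/\ell)^{13m}\ell^{-k})$. By the moment conditions, the integral differs from $x^{(k)}$ by $O(\ell^{13m})$. The Marcinkiewicz–Zygmund inequality [24] controls the random part. For $k\le6$ and every finite $\alpha\geq 2$, we obtain

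$$|\mathbb EX_s^{(k)}-x^{(k)}|\le C\delta^m,\qquad\|X_s^{(k)}-\mathbb EX_s^{(k)}\|_{L^\alpha}\le C_\alpha(\delta\,\ell^{-1-2k})^{1/2}\le C_\alpha . \tag{19}$$

In particular, $W=(x,\dot x)$ satisfies $\|W_0-W\|_{L^\alpha}\le C_\alpha\delta^{1/3}$.

*Bias.* The $q$ smoothed series are independent. Condition on $W_0$ and use multilinearity. The conditional mean of $\hat\Phi_j$ is the Taylor polynomial of $\Phi_j$ about $W_0$, of degree $p$, evaluated at $W$, up to an error of mean size $C(1+|j|)^p\delta^m$. The Taylor remainder has mean size at most $C(1+|j|)^{p+1}\delta^{(p+1)/3}$, and $(p+1)/3>m$.

The factors $Z_{p+1}$ and $Z_{p+2}$ are independent of each other and of $\hat\Phi_j$. They and their first two $\tau$-derivatives have bias $O(\delta^m)$. The bias of $\hat M$ is therefore at most $C(1+|j|)^d\delta^m$.

*Variance.* The derivative $\partial\hat M/\partial e_n$ is a sum of a bounded number of terms

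$$\frac{q\delta}{T\ell}\int\chi(t/T)\,H(t)\,\frac{d^k}{dt^k}\kappa\Big(\frac{t+t'-n\delta}{\ell}\Big)dt,\qquad k\le3,\quad t'\in\{0,\tau\}.$$

Here $H$ is a derivative of $\Phi_j$ at $W_0$, of order at most $p+1$, times a polynomial in derivatives of the $X_s$ of order at most $3$.

Integrate by parts $k$ times. The result involves derivatives of $\Phi_j$ of order at most $d$, and derivatives of the $X_s$ of order at most $6$. The kernel is supported on an interval of length $2\ell$, and $\delta/T=1/N$. So Eq. (19) gives

$$\|\partial\hat M/\partial e_n\|_{L^4}\le C(1+|j|)^d/N .$$

The same bound holds with $e_n$ replaced by $\beta e_n$, $0\le\beta\le1$. Integrate over $\beta$, and apply the Hölder and Efron–Stein inequalities [24]:

$$\operatorname{Var}\hat M\le\sum_{n=1}^N\mathbb E\big|\hat M-\hat M|_{e_n=0}\big|^2\le C(1+|j|)^{2d}/N .$$

This proves Eq. (18). The noise level affects only the constant.

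### C. The effect of data length

Since $\hat\theta$ minimizes the LSV and $Q_T(\theta_0)=0$, Eq. (17) gives

$$c|\hat\theta-\theta_0|^2\le(Q_T-\mathrm{LSV})(\hat\theta)-(Q_T-\mathrm{LSV})(\theta_0)\le|\hat\theta-\theta_0|\,\sup_\Theta|\nabla(Q_T-\mathrm{LSV})| .$$

Expand the products in Eq. (13) and use Eq. (15) with $k=2d+2$:

$$\sup_\Theta|\nabla(Q_T-\mathrm{LSV})|\le C\sum_{|j|\le L}\big[(1+|j|)^{-2d-2}\Delta_j+\Delta_j^2\big]+CL^{-2d-1}.$$

By Eq. (18), the mean of the right side is at most $C(\eta+L^{2d+1}\eta^2+L^{-2d-1})$. The choice of $L$ makes this at most $C\eta$, which proves Theorem 2. ∎

The rate is thus $N^{-1/2}$ whenever $\delta=O(N^{-1/(2m)})$. This covers long records whose step decreases as an arbitrarily small power of $N$. It also covers every record of fixed duration $T\ge T_0$, and there the rate cannot be improved.

**Proposition 2.** *Let the noise be Gaussian with variance $s^2>0$. Put $B=\sup|\dot x|$ and $\lambda=1+s/(BT\sqrt N)$. For at least one of the signals $x(t)$ and $x(\lambda t)$, any estimator of the delay has mean error at least $\tau_0s/(4\lambda BT\sqrt N)$.*

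*Proof.* The signal $x(\lambda t)$ is a chaotic solution of Eq. (2) with parameters $(\lambda a,\lambda f,\tau_0/\lambda)$. The Kullback–Leibler divergence between the two data distributions is at most $NB^2T^2(\lambda-1)^2/(2s^2)=1/2$. By Pinsker's inequality, the minimum of their densities has integral at least $1/2$. The two mean errors therefore add up to at least $(\tau_0-\tau_0/\lambda)/2$. ∎

At fixed $T$, the function $Q_T$ depends continuously on $\lambda$ in $C^2$. So for $\theta_0$ interior to $\Theta$, Eqs. (17) and (14) hold uniformly for $\lambda$ near $1$, and the upper and lower rates match.

### D. The effect of the feedback

No lower bound on the feedback strength was used. Theorem 2 applies at every strength for which the motion has positive entropy, although $T_0$ and $C$ may be large near the onset of chaos.

For the general Eq. (1), Theorem 1 yields a consistent estimator. Suppose $F$ lies in the class $\mathcal G$ of real functions that are holomorphic, with a given bound, on a given complex neighborhood of $I^2$. Let $\bar X$ be $X_0$ clipped to $I$, and minimize

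$$\big\langle[\dot X_0(t+\tau)-G(\bar X(t+\tau),\bar X(t))]^2\big\rangle$$

over the compact set $[0,\tau_{\max}]\times\mathcal G$.

The members of $\mathcal G$ are uniformly Lipschitz on $I^2$. By Eq. (19), as $\delta\to0$ and $T\to\infty$, this criterion converges uniformly in probability to its noise-free $\nu$-average. That average is continuous. By Theorem 1, and by Lemma 1 for $\tau=0$, it vanishes only at $(\tau_0,F)$. The minimizer therefore converges to $(\tau_0,F)$ in probability.

### E. The time complexity

The LSV is a quadratic polynomial in $b$, so the minimization over $b$ is explicit. Step (1) consists of convolutions. For each $j$, step (3) consists of a fixed number of cross-correlations.

If the integrals are replaced by sums on the sampling grid, fast Fourier transforms evaluate all grid lags together in $O(LN\log N)$ operations, where $L\le\lceil N^{1/(12m+18)}\rceil$. Theorem 2 itself concerns the exact integrals and continuous $\tau$.

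## IV. CONCLUSIONS

Positive entropy alone determines the delay and the right-hand side of an analytic scalar delay equation. For equations of Mackey–Glass and Ikeda type, the finely segmented SMV has an offset that more data cannot remove. The LSV has no such offset in the limit of fine sampling. It recovers the delay and the damping at the rate $N^{-1/2}$, for an unknown feedback function and any noise level.

The results have three limits. They concern a single delay. At a fixed sampling step, the bound retains the term $\delta^m$. The constants are not explicit and the tuning was chosen for the proof, so performance on particular finite records remains to be tested.
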